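\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Gal}{\mathop{\mathrm{Gal}}}
\newcommand{\inv}{\mathop{\mathrm{inv}}\nolimits}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{example}[prop]{Example}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title[Prime power coverings]{A counterexample to the prime power covering conjecture and relative Brauer groups of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a normal subgroup of a finite group $A$ and let $U$ be a subgroup of $G$ meeting every $A$-conjugacy class of elements of $G$ of prime power order. It has been conjectured that $|G:U|$ is bounded by a function of $|A:G|$. We disprove this by constructing soluble groups with $|A:G|=55$ and $|G:U|$ arbitrarily large.

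The conclusion still fails if, for a fixed $t$, we require $U$ to meet the classes of all elements whose order has at most $t$ prime divisors. As an application, we obtain infinite towers of number fields whose relative Brauer groups over a common base field are all commensurable.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a finite group, let $G$ be a normal subgroup of $A$ and let $U$ be a subgroup of $G$. We call $U$ an \textbf{\em $A$-covering subgroup} of $G$ if every element of $G$ has an $A$-conjugate in $U$. When $A=G$, a classical theorem of Jordan forces $U=G$. When $A>G$, proper covering subgroups do exist: for instance, take $A=\mathrm{Alt}(4)$, $|G|=4$ and $|U|=2$. Their study comes from the theory of Kronecker classes of number fields~\cite{Klingen,Praeger88,Praeger94}, which led Neumann and Praeger to the following conjecture, see~\cite[Problem~11.71]{KN}.

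\begin{conj}[Neumann--Praeger]\label{conj:NP}
There is a function $f:\mathbb{N}\to\mathbb{N}$ such that every $A$-covering subgroup $U$ of $G$ satisfies $|G:U|\le f(|A:G|)$.
\end{conj}

It is known that $|G:U|$ is bounded in terms of $|A:G|$ and the number of $A$-chief factors of $G$, see~\cite{FHS,Praeger94}. Recently, Anzanello and Spiga~\cite{AS} have shown that Conjecture~\ref{conj:NP} is equivalent to a conjecture on cliques in derangement graphs.

Using the classification of finite simple groups, Fein, Kantor and Schacher~\cite{FKS} sharpened Jordan's theorem: a proper subgroup of a finite group always misses a conjugacy class of elements of {\em prime power order}. Accordingly, $U$ is called an \textbf{\em $A$-prime-power-covering subgroup} of $G$ if every element of $G$ of prime power order has an $A$-conjugate in $U$. The corresponding strengthening of Conjecture~\ref{conj:NP} is the subject of the paper~\cite{GMP} of Giudici, Morgan and Praeger.

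\begin{conj}[Prime power covering conjecture]\label{conj:pp}
There is a function $f:\mathbb{N}\to\mathbb{N}$ such that every $A$-prime-power-covering subgroup $U$ of $G$ satisfies $|G:U|\le f(|A:G|)$.
\end{conj}

The theorem of Fein, Kantor and Schacher is the case $A=G$. Giudici, Morgan and Praeger prove Conjecture~\ref{conj:pp} when the action of $G$ on the cosets of $U$ is innately transitive, and hence whenever $U$ is maximal in $G$. As far as we know, the general case has remained open. Our main result settles it in the negative.

\begin{thrm}\label{thrm:main}
For every positive integer $d$, there exist a finite soluble group $A$, a normal subgroup $G$ of $A$ and an $A$-prime-power-covering subgroup $U$ of $G$ with
$$|A:G|=55\quad\hbox{and}\quad |G:U|=1320^d.$$
\end{thrm}

There are also counterexamples of odd order, see Example~\ref{ex:odd}. One might hope to repair Conjecture~\ref{conj:pp} by allowing elements whose order involves two primes, or any other fixed number of primes. This is not possible.

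\begin{thrm}\label{thrm:t}
For every positive integer $t$, there is a positive integer $n$ with the following property. There exist finite soluble groups $U\le G\unlhd A$, with $|A:G|=n$ and with $|G:U|$ arbitrarily large, such that every element of $G$ whose order has at most $t$ distinct prime divisors has an $A$-conjugate in $U$.
\end{thrm}

Thus a proof of Conjecture~\ref{conj:NP} has to use elements whose orders involve unboundedly many primes. We do not settle Conjecture~\ref{conj:NP} itself, and Remark~\ref{rem:NP} explains why our construction cannot do so.

The interest in elements of prime power order comes from arithmetic, see~\cite{FKS,GMP,Guralnick}. Given a finite extension $K/k$ of number fields, the \textbf{\em relative Brauer group} $B(K/k)$ consists of the classes of central simple $k$-algebras that are split by $K$. By~\cite{FKS}, this group is infinite whenever $K\ne k$. Our examples show that its commensurability class does not bound the degree of $K$.

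\begin{cor}\label{cor:brauer}
Let $L/k$ be a Galois extension of number fields whose Galois group is either non-abelian of order $55$ or cyclic of order $120$. Then there is an infinite chain of number fields $L=K_0\subsetneq K_1\subsetneq K_2\subsetneq\cdots$ such that $B(L/k)$ has finite index in $B(K_i/k)$, for every $i$.
\end{cor}

Our method has features in common with Spiga's answer~\cite[Sections~4 and~5]{Spiga} to a question of Cameron and Fomin. There, a primitive group is built in which a non-trivial two point stabilizer is normal in a point stabilizer, so that a large subgroup is hidden beneath a regular local group. The ingredients are functions on a group taken modulo the constant functions, a top group of affine or twisted wreath type, and a homomorphism that reads off two coordinates with trivial setwise stabilizer. Similar ingredients appear here with an abelian group of values, and we iterate: the covering subgroup is kept normal in a larger subgroup, and the regular local group produced at one step serves as the top group at the next. The two coverings that we feed into this process are of familiar kinds in the theory of Kronecker classes~\cite{Klingen,Praeger94}. One comes from the pigeonhole principle and the other from a transitive linear group. What is new is that, for elements of prime power order, each of the two supplies the local group needed by the other. The proofs do not use the classification of finite simple groups.

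\section{Basic results}\label{sec:basic}

\subsection{Coverings and local groups}
All groups in Sections~\ref{sec:basic}--\ref{sec:example} are finite, and they act on the right. Let $\mathcal{O}$ be a set of positive integers that is closed under taking divisors. An \textbf{\em $\mathcal{O}$-element} of a group is an element whose order lies in $\mathcal{O}$. Homomorphic images of $\mathcal{O}$-elements are again $\mathcal{O}$-elements.

We call $(A,G,U)$ an \textbf{\em $\mathcal{O}$-triple} if $U\le G\unlhd A$ and every $\mathcal{O}$-element of $G$ has an $A$-conjugate in $U$. We say that the triple \textbf{\em admits the local group} $Q$ if there is a subgroup $S$ of $A$ with
$$U\unlhd S\quad\hbox{and}\quad S/U\cong Q.$$
We do not require $S\le G$. In the action of $A$ on the cosets of $U$, the cosets contained in $S$ then form a block, on which $S$ induces the regular representation of $Q$. For instance, $(Q,1,1)$ is an $\mathcal{O}$-triple admitting the local group $Q$.

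Let $M$ be an abelian group on which $Q$ acts by automorphisms. A subgroup $W$ of $M$ is an \textbf{\em $\mathcal{O}$-cover} of $M$ if, for every $\mathcal{O}$-element $m\in M$, there exists $y\in Q$ with $m^y\in W$.

\subsection{The extension lemma}
The next lemma spends the local group of a triple to increase the index $|G:U|$, and returns a new local group. The group $A^*$ in its statement is a twisted wreath product with abelian base group.

\begin{lemma}\label{lemma:ext}
Let $(A,G,U)$ be an $\mathcal{O}$-triple admitting the local group $Q$. Let $M$ be an abelian group on which $Q$ acts, let $W$ be an $\mathcal{O}$-cover of $M$ and let $R$ be a subgroup of $Q$ leaving $W$ invariant. Then there are a direct power $N$ of $M$, an action of $A$ on $N$ and an $\mathcal{O}$-triple $(A^*,G^*,U^*)$ such that
\begin{description}
\item[(i)] $A^*=N\rtimes A$, $G^*=NG$ and $NU^*=NU$;
\item[(ii)] $|A^*:G^*|=|A:G|$ and $|G^*:U^*|=|G:U|\,|M:W|$;
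\item[(iii)] $(A^*,G^*,U^*)$ admits the local group $(M/W)\rtimes R$.
\end{description}
\end{lemma}
\begin{proof}
Choose $S\le A$ and a surjective homomorphism $\pi:S\to Q$ with kernel $U$. Let
$$N:=\{f:A\to M\mid f(xs)=f(x)^{\pi(s)}\hbox{ for all }x\in A,\ s\in S\},$$
with pointwise multiplication. The values of $f\in N$ on a set of representatives for the left cosets of $S$ can be prescribed freely, and they determine $f$. Hence $N\cong M^{|A:S|}$, and the evaluation map $f\mapsto f(1)$ is onto $M$. The group $A$ acts on $N$ by $f^a(x):=f(ax)$. Set $A^*:=N\rtimes A$ and $G^*:=NG$. Then $G^*\unlhd A^*$ and $|A^*:G^*|=|A:G|$.

For $s\in S$ and $f\in N$, we have $f^s(1)=f(s)=f(1)^{\pi(s)}$. Consequently
$$\rho:NS\longrightarrow M\rtimes Q,\qquad sf\longmapsto\pi(s)f(1),$$
is a surjective homomorphism. Since $\pi$ has kernel $U$, we have $\rho^{-1}(M)=NU$. Define
$$U^*:=\rho^{-1}(W)\quad\hbox{and}\quad S^*:=\rho^{-1}(M\rtimes R).$$
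Then $U\le U^*\le NU\le G^*$, which gives {\bf (i)}. Moreover, $|G^*:NU|=|G:U|$ and $|NU:U^*|=|M:W|$, which gives {\bf (ii)}. As $M$ is abelian and $W$ is $R$-invariant, $W$ is normal in $M\rtimes R$. Hence $U^*\unlhd S^*$ and $S^*/U^*\cong(M/W)\rtimes R$, which gives {\bf (iii)}.

It remains to check that $(A^*,G^*,U^*)$ is an $\mathcal{O}$-triple. Let $g$ be an $\mathcal{O}$-element of $G^*$. Its image in $G^*/N\cong G$ is an $\mathcal{O}$-element, so there exists $a\in A$ with $g^a\in NU$. Now $\rho(g^a)$ is an $\mathcal{O}$-element of $M$, so there exists $y\in Q$ with $\rho(g^a)^y\in W$. Choose $s\in S$ with $\pi(s)=y$. Then $g^{as}\in NS$ and $\rho(g^{as})=\rho(g^a)^y\in W$, that is, $g^{as}\in U^*$.
\end{proof}

\section{Covers of diagonal and of affine type}\label{sec:covers}
Throughout this section we fix the following data:
\begin{itemize}
\item a finite field $F$ of order $q$;
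\item a subgroup $H$ of $F^\times$ with $F^\times=H\cup(-H)$;
\item a finite field $E$ properly containing $F$;
\item a subgroup $C$ of $E^\times$ with $H\le C$ and $F^\times C=E^\times$.
\end{itemize}
Let $P:=F\rtimes H$ be the group of permutations $x\mapsto hx+u$ of $F$, where $h\in H$ and $u\in F$. Given distinct $u,v\in F$, one of $v-u$ and $u-v$ lies in $H$. Therefore $P$ is transitive on the $2$-subsets of $F$. We set
\begin{equation}\label{eq:O}
\mathcal{O}:=\{m\in\mathbb{N}\mid \gcd(m,|C|)<q\}.
\end{equation}
This set is closed under taking divisors.

\subsection{From $P$ to $C$}
Let $C^F$ be the group of all functions from $F$ to $C$ and let $D$ be the diagonal subgroup, consisting of the constant functions. The group $P$ acts on $C^F$ by $b^y(x):=b(x^{y^{-1}})$, and hence it acts on the abelian group $C^F/D$. Reading off two coordinates gives a surjective homomorphism
$$w:C^F/D\longrightarrow C,\qquad Db\longmapsto b(0)^{-1}b(1).$$

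\begin{lemma}\label{lemma:diag}
The kernel of $w$ is an $\mathcal{O}$-cover of $C^F/D$.
\end{lemma}
\begin{proof}
Suppose that $Db$ has order $m\in\mathcal{O}$. Then $b^m$ is constant, and so $(b(0)^{-1}b(x))^m=1$ for every $x\in F$. The cyclic group $C$ has exactly $\gcd(m,|C|)$ elements of order dividing $m$. By~\eqref{eq:O}, it follows that $b$ takes fewer than $q$ values. Thus $b(u)=b(v)$, for two distinct elements $u,v\in F$. Choose $y\in P$ with $\{u,v\}^y=\{0,1\}$. Then $b^y(0)=b^y(1)$, and hence $(Db)^y\in\mathrm{Ker}(w)$.
\end{proof}

\subsection{From $C$ to $P$}
The group $C$ acts on the additive group of $E$ by multiplication. Let $X$ be a hyperplane of the $F$-vector space $E$.

\begin{lemma}\label{lemma:aff}
The subgroup $X$ is an $\mathcal{O}$-cover of $E$. Moreover, $X$ is $H$-invariant and $(E/X)\rtimes H\cong P$.
\end{lemma}
\begin{proof}
As $E\ne F$, we may choose a non-zero element $x\in X$. Let $e\in E^\times$. Since $F^\times C=E^\times$, we can write $xe^{-1}=\lambda c$, with $\lambda\in F^\times$ and $c\in C$. Then $ec=\lambda^{-1}x\in X$. As $0\in X$, the first assertion follows. The second holds because $E/X$ is a $1$-dimensional $F$-vector space, on which $H$ acts by scalars.
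\end{proof}

\section{The examples for the prime power covering conjecture}\label{sec:example}
We now apply the two covers alternately.

\begin{prop}\label{prop:tower}
With the notation of Section~$\ref{sec:covers}$, let $A_0$ be either $P$ or $C$ and let $G_0=U_0=1$. Then there are $\mathcal{O}$-triples $(A_i,G_i,U_i)$, for $i\ge 1$, such that the following hold for all $i,d\ge 0$.
\begin{description}
\item[(i)] $A_{i+1}=N_i\rtimes A_i$, where $N_i$ is an abelian group whose order divides a power of $q|C|$. Moreover, $G_{i+1}=N_iG_i$ and $N_iU_{i+1}=N_iU_i$.
\item[(ii)] $A_i$ is soluble and $A_i/G_i\cong A_0$.
\item[(iii)] $|G_{i+1}:U_{i+1}|>|G_i:U_i|$ and $|G_{2d}:U_{2d}|=(q|C|)^d$.
\end{description}
\end{prop}
\begin{proof}
We construct the triples recursively, in such a way that they admit the local groups $P$ and $C$ in turn. The triple $(A_0,G_0,U_0)$ admits the local group $A_0$.

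Suppose that $(A_i,G_i,U_i)$ admits the local group $P$. By Lemma~\ref{lemma:diag}, we may apply Lemma~\ref{lemma:ext} with
$$Q=P,\qquad M=C^F/D,\qquad W=\mathrm{Ker}(w),\qquad R=1.$$
The resulting triple $(A_{i+1},G_{i+1},U_{i+1})$ admits the local group $M/W\cong C$, and it satisfies $|G_{i+1}:U_{i+1}|=|C|\,|G_i:U_i|$.

Suppose that $(A_i,G_i,U_i)$ admits the local group $C$. By Lemma~\ref{lemma:aff}, we may apply Lemma~\ref{lemma:ext} with
$$Q=C,\qquad M=E,\qquad W=X,\qquad R=H.$$
The resulting triple $(A_{i+1},G_{i+1},U_{i+1})$ admits the local group $(E/X)\rtimes H\cong P$, and it satisfies $|G_{i+1}:U_{i+1}|=q\,|G_i:U_i|$.

Part~{\bf (i)} is given by Lemma~\ref{lemma:ext}, and {\bf (ii)} follows from {\bf (i)} by induction. Finally, $|C|\ge|E^\times:F^\times|\ge q+1$, and any two consecutive steps multiply the index by $q|C|$. This proves~{\bf (iii)}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:main}$]
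Take $F:=\mathbb{F}_{11}$, let $H$ be the group of non-zero squares in $F$, and take $E:=\mathbb{F}_{121}$ and $C:=E^\times$. Since $-1$ is not a square modulo $11$, we have $F^\times=H\cup(-H)$. Here $P$ is the non-abelian group of order $55$ and $C$ is cyclic of order
$$120=8\cdot 3\cdot 5.$$
Every prime power dividing $120$ is at most $8$, which is less than $11$. Hence, by~\eqref{eq:O}, the set $\mathcal{O}$ contains all prime powers. Apply Proposition~\ref{prop:tower} with $A_0=P$. Then $U_{2d}$ is an $A_{2d}$-prime-power-covering subgroup of $G_{2d}$, and we have $|A_{2d}:G_{2d}|=55$ and $|G_{2d}:U_{2d}|=(11\cdot120)^d=1320^d$.
\end{proof}

\begin{example}\label{ex:odd}{\rm
Take $F:=\mathbb{F}_{67}$ and $E:=\mathbb{F}_{67^3}$, and let $H$ and $C$ be the groups of non-zero squares in $F$ and in $E$, respectively. As $67\equiv 67^3\equiv 3\pmod 4$, the element $-1$ is a square in neither field. Hence $F^\times=H\cup(-H)$ and $F^\times C=E^\times$. Now
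$$|C|=150381=9\cdot 49\cdot 11\cdot 31,$$
so every prime power dividing $|C|$ is less than $67$, and again $\mathcal{O}$ contains all prime powers. Both $|P|=2211$ and $q|C|$ are odd. Therefore Proposition~\ref{prop:tower} gives counterexamples to Conjecture~\ref{conj:pp} in which $A$ has odd order and $|A:G|=2211$.}
\end{example}

\begin{proof}[Proof of Theorem~$\ref{thrm:t}$]
Let $\ell$ be a positive integer, to be chosen below. Take $q:=2^\ell$, $F:=\mathbb{F}_q$, $H:=F^\times$, $E:=\mathbb{F}_{q^2}$ and $C:=E^\times$, so that $|C|=2^{2\ell}-1$. We write $m_r$ for the largest power of the prime $r$ dividing $m$, and we denote Euler's function by $\varphi$ and the $e$-th cyclotomic polynomial by $\Phi_e$.

Let $r$ be a prime dividing $|C|$ and let $e$ be the multiplicative order of $2$ modulo $r$. Then $e$ divides $2\ell$ and, since $r$ is odd,
$$|C|_r=(2^e-1)_r\,(2\ell/e)_r.$$
If $e'$ is a proper divisor of $e$, then $r$ does not divide $2^{e'}-1$ and hence it does not divide $\Phi_{e'}(2)$. Thus
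$$(2^e-1)_r=(\Phi_e(2))_r\le 3^{\varphi(e)}\le 3^{\varphi(2\ell)}.$$
It follows that, if $m$ has at most $t$ distinct prime divisors, then
\begin{equation}\label{eq:gcd}
\gcd(m,|C|)\le\bigl(2\ell\cdot3^{\varphi(2\ell)}\bigr)^t.
\end{equation}
Now let $\ell$ be the product of the first $j$ primes. Then $\varphi(2\ell)/\ell=2\prod_{r\mid \ell}(1-1/r)$ tends to $0$ as $j$ tends to infinity. So we may fix $j$ such that the right-hand side of~\eqref{eq:gcd} is less than $2^\ell=q$. With this choice, $\mathcal{O}$ contains every positive integer with at most $t$ distinct prime divisors. The theorem follows from Proposition~\ref{prop:tower}, with $A_0=P$ and $n=q(q-1)$.
\end{proof}

\begin{remark}\label{rem:NP}{\rm
Lemma~\ref{lemma:ext} cannot produce a counterexample to Conjecture~\ref{conj:NP}. Indeed, suppose that $W<M$ and that the $Q$-conjugates of $W$ cover the whole of $M$. There are at most $|Q:R|$ such conjugates and they all contain the identity, so $|M|<|Q:R|\,|W|$. This says that the new local group $(M/W)\rtimes R$ is smaller than $Q$, and hence the process must stop. When only elements of prime power order have to be covered, the local group can grow: in the proof of Theorem~\ref{thrm:main}, the group $P$ of order $55$ is exchanged for the group $C$ of order $120$.}
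\end{remark}

\section{Relative Brauer groups}\label{sec:brauer}
We need two standard results. The first is a theorem of Ikeda, see~\cite[Proposition~16.4.5]{FJ}. Let $Z/k$ be a finite Galois extension of number fields with group $A$, and let $N$ be a finite abelian group on which $A$ acts. Then $Z$ is contained in a Galois extension $Z^*$ of $k$ with $\Gal(Z^*/k)\cong N\rtimes A$, in such a way that restriction to $Z$ is the projection onto $A$.

The second is a consequence of the Albert--Brauer--Hasse--Noether theorem, see~\cite[Chapter~18]{Pierce}. Given a finite extension $K/k$ and a place $v$ of $k$, let $d_v(K)$ be the greatest common divisor of the local degrees $[K_{v'}:k_v]$, where $v'$ runs through the places of $K$ above $v$. Then a Brauer class $\xi$ of $k$, with local invariants $\inv_v(\xi)\in\mathbb{Q}/\mathbb{Z}$, satisfies
\begin{equation}\label{eq:split}
\xi\in B(K/k)\quad\Longleftrightarrow\quad d_v(K)\inv_v(\xi)=0\hbox{ for every place }v\hbox{ of }k.
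\end{equation}

\begin{proof}[Proof of Corollary~$\ref{cor:brauer}$]
Take $P$ and $C$ as in the proof of Theorem~\ref{thrm:main}, identify $\Gal(L/k)$ with $A_0\in\{P,C\}$ and let $(A_i,G_i,U_i)$ be the triples of Proposition~\ref{prop:tower}. By Ikeda's theorem, there are Galois extensions $L=Z_0\subseteq Z_1\subseteq\cdots$ of $k$ with $\Gal(Z_i/k)=A_i$, such that the restriction maps are the projections $A_{i+1}\to A_i$. The subfield of $Z_i$ fixed by $G_i$ is $L$. Let $K_i$ be the subfield of $Z_i$ fixed by $U_i$. Since $U_{i+1}$ projects onto $U_i$, we have $K_i\subseteq K_{i+1}$. The inclusion is proper, because $[K_i:L]=|G_i:U_i|$ is strictly increasing.

Fix $i$, and let $\Sigma$ be the finite set of places of $k$ that are infinite or ramified in $Z_i$. We claim that
\begin{equation}\label{eq:local}
d_v(K_i)=d_v(L),\quad\hbox{for every }v\notin\Sigma.
\end{equation}
Let $v\notin\Sigma$ and let $a\in A_i$ be a Frobenius element at $v$. Then $m:=d_v(L)$ is the order of $aG_i$ in $A_i/G_i$, and the local degrees of $K_i$ above $v$ are the lengths of the orbits of $\langle a\rangle$ on the cosets of $U_i$ in $A_i$. As $L\subseteq K_i$, the integer $m$ divides $d_v(K_i)$.

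Conversely, let $r$ be a prime and let $j$ be the largest divisor of the order of $a^m$ that is coprime to $r$. Then $a^{mj}$ is an element of $G_i$ of $r$-power order. Hence it has an $A_i$-conjugate in $U_i$, that is, it fixes a coset of $U_i$. The $\langle a\rangle$-orbit of this coset has length dividing $mj$, and so the $r$-part of $d_v(K_i)$ divides $m$. As $r$ is arbitrary, \eqref{eq:local} follows.

Certainly $B(L/k)\le B(K_i/k)$. Consider the homomorphism
$$B(K_i/k)\longrightarrow\prod_{v\in\Sigma}\mathbb{Q}/\mathbb{Z},\qquad \xi\longmapsto(\inv_v(\xi))_{v\in\Sigma}.$$
Its image is finite by~\eqref{eq:split}, and its kernel is contained in $B(L/k)$ by~\eqref{eq:split} and~\eqref{eq:local}. Therefore $B(L/k)$ has finite index in $B(K_i/k)$.
\end{proof}

\end{document}
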